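\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathbin{\mathbf U}}
\newcommand{\R}{\mathbin{\mathbf R}}
\newcommand{\Si}{\mathbin{\mathbf S}}
\newcommand{\Tg}{\mathbin{\mathbf T}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Tr}[1]{|[#1]|}
\newcommand{\Aux}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\nl}{\models_{\mathrm{nl}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\In}{\mathrm{InLoop}}
\newcommand{\LE}{\mathrm{LoopExists}}

\title{A Short Correctness Proof for Linear Encodings of\\ Bounded LTL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biere, Heljanko, Junttila, Latvala and Schuppan encode bounded model checking for linear temporal logic with past (PLTL) into SAT. Their encoding is linear in the bound and finds counterexamples of minimal length. We give a short, self-contained proof of its correctness. Each binary temporal operator returns the first decisive entry of a sequence, and repeating a block of the sequence does not change that entry. The proof treats the four binary operators together and uses no automata, no fixpoint theory and no imported periodicity theorem. Correctness of the fixpoint, B\"uchi and partially unrolled encodings follows in a few lines each.
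\end{abstract}

\section*{Introduction}

Bounded model checking (BMC) \cite{BCCZ99} looks for a counterexample of length $k$ by handing a propositional formula to a SAT solver. Biere et al.\ \cite{BHJLS06}, building on \cite{LBHJ04,LBHJ05,HJL05}, showed that a formula of size linear in $k$ suffices, even for specifications with past operators. To keep counterexamples minimal they use the virtual unrolling of \cite{BC03}: the formula variables are copied once per level of past nesting, while the system variables are not copied. Later encodings, such as \cite{BFM12,BPR15}, continue this line of work.

The central result of \cite{BHJLS06} is the correctness of this PLTL encoding. It is reached through three successive proofs: for an LTL encoding that evaluates fixpoints, for an LTL encoding with eventualities, and for PLTL. They distinguish until from release, future from past, and paths with a loop from paths without. They also call on three outside facts: PLTL properties are $\omega$-regular, LTL and CTL agree on lassos, and the truth value of a formula on a lasso stabilises after as many turns as its past depth \cite{LMS02,BC03}. The related construction of tight B\"uchi automata \cite{SB05} rests on the tableau of \cite{KPR98}.

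We prove the same theorem, for the same encoding, directly from the semantics. At any position, a binary temporal operator either takes the value of its right operand or copies its own value from a neighbour. Its value is therefore found by walking to the first position where it does not copy. We use this walk to evaluate formulas on a grid with infinitely many copies of the path. One line through the grid is the actual path, where the walk gives the semantics. High copies cannot be told apart, because a second turn of the loop never contains the first decisive position. Finally, the constraints of the encoding say exactly how to walk.

The ingredients have precedents. Reading until as ``the value at the next position where a condition holds'' is the idea of Kr\"oger's \emph{atnext} operator \cite{Kro84}, and the view of since as a flip-flop is familiar from cascade decompositions \cite{Mal10}. Lemma~\ref{lem:stable} is the stabilisation theorem of \cite{LMS02,BC03}, extended to the grid and proved here in full. The pigeonhole argument that closes a loop is that of Sistla and Clarke \cite{SC85}. Our contribution is the proof assembled from them.

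Sections~\ref{sec:prelim} and~\ref{sec:bmc} fix notation and the bounded semantics. Section~\ref{sec:pltl} states the encoding and proves the theorem. Section~\ref{sec:other} derives the other encodings, and Sect.~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kripke Structures}

A Kripke structure $M=(S,T,I,L)$ has a finite set $S$ of states, a total transition relation $T$, initial states $I$, and a map $L$ giving the atomic propositions true in each state. A path $s_0s_1\ldots$ follows $T$. It is \emph{initialised} if $s_0\in I$.

\subsection{Linear Temporal Logic with Past}

Formulas are in positive normal form. They are built from literals $p,\neg p$ using $\wedge,\vee$, the future operators $\X,\U,\R$ and the past operators $\Y,\Z,\Si,\Tg$. LTL is the fragment without past operators. On an infinite path $\pi=s_0s_1\ldots$, literals and Boolean connectives have their usual meaning, and
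\[
\begin{array}{lcl}
\pi^i\models\X\psi_1 &\text{iff}& \pi^{i+1}\models\psi_1,\\
\pi^i\models\Y\psi_1 &\text{iff}& i>0\text{ and }\pi^{i-1}\models\psi_1,\\
\pi^i\models\Z\psi_1 &\text{iff}& i=0\text{ or }\pi^{i-1}\models\psi_1,\\
\pi^i\models\psi_1\U\psi_2 &\text{iff}& \exists j\ge i:\ \pi^j\models\psi_2\text{ and }\forall n\in[i,j):\pi^n\models\psi_1,\\
\pi^i\models\psi_1\R\psi_2 &\text{iff}& \forall j\ge i:\ \pi^j\models\psi_2\text{ or }\exists n\in[i,j):\pi^n\models\psi_1,\\
\pi^i\models\psi_1\Si\psi_2 &\text{iff}& \exists j\le i:\ \pi^j\models\psi_2\text{ and }\forall n\in(j,i]:\pi^n\models\psi_1,\\
\pi^i\models\psi_1\Tg\psi_2 &\text{iff}& \forall j\le i:\ \pi^j\models\psi_2\text{ or }\exists n\in(j,i]:\pi^n\models\psi_1.
\end{array}
\]
We write $\pi\models\psi$ for $\pi^0\models\psi$. The \emph{past depth} $\delta(\varphi)$ is the largest number of nested past operators in $\varphi$. The operands of a formula $\varphi$ are always called $\psi_1$ and $\psi_2$, and \emph{binary operator} means one of $\U,\R,\Si,\Tg$.

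\section{Bounded Model Checking}\label{sec:bmc}

Fix a bound $k$. A path $\pi$ is a \emph{$(k,\ell)$-loop} if $0<\ell\le k$, $s_{\ell-1}=s_k$ and $\pi=s_0\ldots s_{\ell-1}(s_\ell\ldots s_k)^\omega$.

The \emph{no-loop semantics} $\nl$ is defined at positions $0\le i\le k$ and depends only on $s_0\ldots s_k$. It has the clauses of $\models$ with three changes. For $\X$ it requires $i<k$. For $\U$ it requires $j\le k$. For $\R$ it reads
\[
\pi^i\nl\psi_1\R\psi_2\quad\text{iff}\quad\exists j\in[i,k]:\ \pi^j\nl\psi_1\text{ and }\forall n\in[i,j]:\pi^n\nl\psi_2 .
\]
We write $\pi\models_k\psi$ if either $\pi$ is a $(k,\ell)$-loop for some $\ell$ and $\pi\models\psi$, or $\pi^0\nl\psi$.

Every clause is monotone in the operands, and each changed clause implies the original one. By induction $\nl$ implies $\models$, so $\pi\models_k\psi$ implies $\pi\models\psi$.

\section{BMC for PLTL}\label{sec:pltl}

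\subsection{The Encoding with Eventualities}

We recall the encoding $\Tr{M,\psi,k}$ of \cite[Sect.~5.1]{BHJLS06}. For LTL it specialises to that of \cite[Sect.~3.2]{BHJLS06}.

The \emph{model constraints} are $I(s_0)$ and $T(s_{i-1},s_i)$ for $1\le i\le k$. The \emph{loop constraints} are $\neg l_0$, $\neg\In_0$, $\LE\Leftrightarrow\In_k$ and, for $1\le i\le k$,
\[
l_i\Rightarrow s_{i-1}=s_k,\qquad \In_i\Leftrightarrow\In_{i-1}\vee l_i,\qquad \In_{i-1}\Rightarrow\neg l_i .
\]
Together they choose an initialised path $s_0\ldots s_k$ and either no loop or one loop start $\ell$ with $s_{\ell-1}=s_k$. In the latter case $l_i$ means $i=\ell$ and $\In_i$ means $i\ge\ell$.

Each subformula $\varphi$ of $\psi$ has variables $\Tr\varphi^d_i$ for $0\le i\le k+1$ and $0\le d\le\delta(\varphi)$. A superscript above $\delta(\varphi)$ is read as $\delta(\varphi)$. Put
\[
P^d_i(\chi,c)=\begin{cases}
c& i=0,\\
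\Tr\chi^0_{i-1}& i>0,\ d=0,\\
(l_i\wedge\Tr\chi^{d-1}_k)\vee(\neg l_i\wedge\Tr\chi^d_{i-1})& i>0,\ d>0.
\end{cases}
\]
The \emph{formula constraints} come in three groups. The first is, for $0\le i\le k$ and $0\le d\le\delta(\varphi)$:
\[
\begin{array}{c|l}
\varphi&\Tr\varphi^d_i\text{ is equivalent to}\\ \hline
p,\ \neg p& p\in L(s_i),\ \ p\notin L(s_i)\\
\psi_1\wedge\psi_2,\ \psi_1\vee\psi_2&\Tr{\psi_1}^d_i\wedge\Tr{\psi_2}^d_i,\ \ \Tr{\psi_1}^d_i\vee\Tr{\psi_2}^d_i\\
\X\psi_1&\Tr{\psi_1}^d_{i+1}\\
\Y\psi_1,\ \Z\psi_1&P^d_i(\psi_1,\bot),\ \ P^d_i(\psi_1,\top)\\
\psi_1\U\psi_2&\Tr{\psi_2}^d_i\vee(\Tr{\psi_1}^d_i\wedge\Tr\varphi^d_{i+1})\\
\psi_1\R\psi_2&\Tr{\psi_2}^d_i\wedge(\Tr{\psi_1}^d_i\vee\Tr\varphi^d_{i+1})\\
\psi_1\Si\psi_2&\Tr{\psi_2}^d_i\vee(\Tr{\psi_1}^d_i\wedge P^d_i(\varphi,\bot))\\
\psi_1\Tg\psi_2&\Tr{\psi_2}^d_i\wedge(\Tr{\psi_1}^d_i\vee P^d_i(\varphi,\top))
\end{array}
\]
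The second defines index $k+1$. For $0\le d\le\delta(\varphi)$ and $1\le i\le k$,
\[
\neg\LE\Rightarrow\neg\Tr\varphi^d_{k+1},\qquad l_i\Rightarrow(\Tr\varphi^d_{k+1}\Leftrightarrow\Tr\varphi^{d+1}_i).
\]
The third handles eventualities, using auxiliary variables $F_i,G_i$ that belong to $\psi_2$. For $1\le i\le k$:
\[
\begin{array}{c|l}
\varphi=\psi_1\U\psi_2&\neg F_0,\qquad F_i\Leftrightarrow F_{i-1}\vee(\In_i\wedge\Tr{\psi_2}^{\delta(\psi_2)}_i),\\
&\LE\Rightarrow(\Tr\varphi^{\delta(\varphi)}_k\Rightarrow F_k)\\ \hline
\varphi=\psi_1\R\psi_2&G_0,\qquad G_i\Leftrightarrow G_{i-1}\wedge(\neg\In_i\vee\Tr{\psi_2}^{\delta(\psi_2)}_i),\\
&\LE\Rightarrow(G_k\Rightarrow\Tr\varphi^{\delta(\varphi)}_k)
\end{array}
\]
The encoding $\Tr{M,\psi,k}$ is the conjunction of all these constraints and $\Tr\psi^0_0$.

There are constantly many formula constraints of constant size for each triple $(\varphi,i,d)$. So for $k\ge1$ the size is $O(|I|+k|T|+k|\psi|(1+\delta(\psi)))$. As usual, we take atomic propositions to be state bits and $|T|$ to be at least the number of state bits.

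\begin{theorem}[\cite{BHJLS06}]\label{thm:main}
Let $M$ be a Kripke structure and $\psi$ a PLTL formula.
\begin{enumerate}
\item For every $k$, $\Tr{M,\psi,k}$ is satisfiable iff $\pi\models_k\psi$ for some initialised path $\pi$ of $M$.
\item $\Tr{M,\psi,k}$ is satisfiable for some $k$ iff $\pi\models\psi$ for some initialised path $\pi$ of $M$.
\item The states and the variables $l_i$ determine a satisfying assignment uniquely.
\end{enumerate}
\end{theorem}

Part (1) says that witnesses are found at the least possible bound. Part (3) is the unique model property. The proof needs three lemmas.

\subsection{Evaluation along Rays}

A \emph{frame} is a set of nodes, each carrying a state, with partial maps $v\mapsto v^+$ and $v\mapsto v^-$. A finite or infinite path is a frame, with $i^\pm=i\pm1$ where this position exists. The \emph{ray} of $v$ is $v,v^+,v^{++},\ldots$ when a future operator is under discussion, and $v,v^-,v^{--},\ldots$ for a past operator. It continues as long as it is defined.

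A \emph{labelling} $x$ gives a truth value $x_\varphi(v)$ to each subformula at each node. The \emph{default} $e_\varphi$ is $\bot$ for $\U,\Si,\Y$ and $\top$ for $\R,\Tg,\Z$. For a binary operator $\varphi$, call $v$ \emph{neutral} if $x_{\psi_2}(v)=e_\varphi\ne x_{\psi_1}(v)$, and \emph{decisive} otherwise. The \emph{rule} for $\varphi$ at $v$ is the following equation, with $+$ for future and $-$ for past operators.
\begin{itemize}
\item Literals are read from the state at $v$, and $\wedge,\vee$ are evaluated at $v$.
\item For $\X,\Y,\Z$: $x_\varphi(v)=x_{\psi_1}(v^\pm)$.
\item For $\U,\R,\Si,\Tg$: $x_\varphi(v)=x_{\psi_2}(v)$ if $v$ is decisive, and $x_\varphi(v)=x_\varphi(v^\pm)$ if $v$ is neutral.
\end{itemize}
If $v^\pm$ is undefined, the rule reads a \emph{boundary value} instead: $\bot$ for future operators and $e_\varphi$ for past operators.

The last rule is the usual one-step identity. Indeed, $b\vee(a\wedge y)$ (with $e=\bot$) and $b\wedge(a\vee y)$ (with $e=\top$) both equal $y$ if $b=e\ne a$, and equal $b$ otherwise.

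Define a labelling $\val$ by induction on $\varphi$. Use the rule unless $\varphi$ is a binary operator, in which case
\[
\val_\varphi(v)=\begin{cases}
\val_{\psi_2}(w)&\text{if $w$ is the first decisive node on the ray of $v$},\\
\text{the boundary value}&\text{if the ray is finite and has no decisive node},\\
e_\varphi&\text{if the ray is infinite and has no decisive node}.
\end{cases}
\]
Skipping a neutral node does not affect the outcome, so $\val$ obeys every rule at every node.

\begin{lemma}\label{lem:sem}
On an infinite path, $\val$ is the semantics $\models$. On $s_0\ldots s_k$ it is the semantics $\nl$.
\end{lemma}
\begin{proof}
By induction on $\varphi$. Only the binary operators need an argument.

In both semantics, the clauses for $\U$ and $\Si$ ask for a node on the ray where $\psi_2$ is true, with $\psi_1$ true at all earlier nodes of the ray. Before the first such node $\psi_2$ is false, so all earlier nodes are neutral. Hence the clause holds iff the ray has a first decisive node and $\psi_2$ is true there, that is, iff $\val_\varphi=\top$. Exchanging true and false gives $\Tg$ and the unbounded $\R$.

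The no-loop clause for $\R$ asks for a node where both operands are true, with $\psi_2$ true at all earlier nodes. Before the first such node $\psi_1$ is false, so again all earlier nodes are neutral. The same conclusion follows, as the boundary value is $\bot$.
\end{proof}

\subsection{Virtual Unrolling}

Fix a solution of the model and loop constraints. Its \emph{grid} is the frame with nodes $(i,d)$ for $0\le i\le k$ and \emph{all} $d\ge0$. The node $(i,d)$ carries $s_i$ and lies in \emph{layer} $d$. We set $(i,d)^\pm=(i\pm1,d)$ where this node exists, except that if there is a loop we set
\[
(k,d)^+=(\ell,d+1),\qquad(\ell,d+1)^-=(k,d)\qquad\text{for all }d\ge0 .
\]
Backward rays are finite and never rise to a higher layer.

The forward ray of $(0,0)$ is the \emph{track}. Without a loop it is layer $0$. With a loop it is
\[
(0,0),\ldots,(k,0),\ (\ell,1),\ldots,(k,1),\ (\ell,2),\ldots,(k,2),\ \ldots
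\]
The track is closed under both maps, and as a frame it is the path $s_0\ldots s_k$ or the $(k,\ell)$-loop, respectively. So Lemma~\ref{lem:sem} describes $\val$ on the track.

\begin{lemma}\label{lem:stable}
On the grid, $\val_\varphi(i,d+1)=\val_\varphi(i,d)$ whenever $d\ge\delta(\varphi)$.
\end{lemma}
\begin{proof}
By induction on $\varphi$. Literals and Boolean connectives are clear. For a future operator, the ray of $(i,d+1)$ is the ray of $(i,d)$ raised by one layer. Both stay in layers $\ge d$, so they show the same operand values.

For a past operator we have $d\ge1$, and the operand values are the same in all layers $\ge d-1$. This settles $\Y$ and $\Z$. It also settles $\Si$ and $\Tg$ if there is no loop or $i<\ell$, since each ray then stays in its own layer. Otherwise the sequences of operand values along the rays of $(i,d)$ and $(i,d+1)$ are
\[
u\,w\,z\qquad\text{and}\qquad u\,w\,w\,z .
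\]
Here $u$ is read at the indices $i,\ldots,\ell$ and $w$ at the indices $k,\ldots,\ell$, in layers $\ge d-1$, and $z$ is read along the ray of $(\ell,d-1)^-$. The second copy of $w$ cannot contain the first decisive entry, so both sequences give the same value.
\end{proof}

Now read the encoding on the grid by putting $x_\varphi(i,d)=\Tr\varphi^d_i$. The variables with index $k+1$ are defined to be the values at $(k,d)^+$, and $P^d_i$ is the value at $(i,d)^-$, boundary values included. The variables $F_k$ and $G_k$ are defined to be the disjunction and the conjunction of $\psi_2$ over the loop. So solutions of the formula constraints correspond one-to-one to labellings such that, for each $\varphi$ and with $m=\delta(\varphi)$:
\begin{enumerate}
\item[(A)] $x_\varphi(i,d)=x_\varphi(i,m)$ for all $d\ge m$;
\item[(B)] the rule for $\varphi$ holds at all nodes in layers $0,\ldots,m$;
\item[(C)] if there is a loop, $\varphi$ is an until or a release, and $x_\varphi(k,m)\ne e_\varphi$, then $x_{\psi_2}(i,m)\ne e_\varphi$ for some $\ell\le i\le k$.
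\end{enumerate}

\begin{lemma}\label{lem:unique}
The only labelling of the grid that satisfies (A)--(C) is $\val$.
\end{lemma}
\begin{proof}
The labelling $\val$ satisfies (A) by Lemma~\ref{lem:stable}, and it obeys all rules. If $\val_\varphi(k,m)\ne e_\varphi$ in (C), then $\val_{\psi_2}\ne e_\varphi$ at some node $(i,d)$ on the ray of $(k,m)$. This node has $i\ge\ell$ and $d\ge m$, so (A) gives (C).

Conversely, let $x$ satisfy (A)--(C), and assume by induction that $x$ and $\val$ agree on the operands of $\varphi$. Both satisfy (A), so it suffices to compare them at a node $v$ in a layer $\le m$. Unless $\varphi$ is a binary operator, (B) does this.

For a binary operator, the rule holds along the whole ray of $v$. A backward ray stays in layers $\le m$. On a forward ray, (A) makes the rule at $(i,d)$ for $d>m$ the same equation as the rule at $(i,m)$. So $x_\varphi$ is copied along the ray up to the first decisive node or the boundary, and if either is reached then $x_\varphi(v)=\val_\varphi(v)$.

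Otherwise the ray is infinite and neutral throughout. It is then a forward ray, and it contains $(\ell,d),\ldots,(k,d)$ for some $d\ge m$. Thus $x_{\psi_2}(i,m)=e_\varphi$ for all $\ell\le i\le k$, and (C) gives $x_\varphi(v)=x_\varphi(k,m)=e_\varphi=\val_\varphi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unique}, each solution of the model and loop constraints extends in exactly one way to the formula constraints. This proves (3). In that extension $\Tr\psi^0_0=\val_\psi(0,0)$. By Lemma~\ref{lem:sem} on the track, this is the truth value of $\psi$ on the chosen loop, or its no-loop value on $s_0\ldots s_k$ if no loop is chosen. Since $T$ is total, a finite path extends to an infinite one. This proves (1), and also the ``only if'' part of (2), because $\models_k$ implies $\models$.

For the ``if'' part, let $\pi\models\psi$ with $\pi$ initialised. Let the \emph{colour} $c_t$ consist of $s_t$ and the truth values of all subformulas at time $t$. There are finitely many colours. Choose $\ell\ge1$ such that the consecutive pair $(c_{\ell-1},c_\ell)$ occurs infinitely often. Then choose $k\ge\ell$ with $(c_k,c_{k+1})=(c_{\ell-1},c_\ell)$, so large that every colour $c_t$ with $t\ge\ell$ is among $c_\ell,\ldots,c_k$.

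Take the grid of $s_0\ldots s_k$ with loop start $\ell$, and label $(i,d)$ according to $c_i$ in every layer. Then (A) holds and $x_\psi(0,0)=\top$. The neighbours of $(i,d)$ are labelled according to $c_{i\pm1}$, so all rules hold because they hold on $\pi$. Finally, if an until or release $\varphi$ differs from $e_\varphi$ at time $k$, then $\psi_2$ differs from $e_\varphi$ at some time $t\ge k$. As $c_t$ is among $c_\ell,\ldots,c_k$, (C) holds. Hence $\Tr{M,\psi,k}$ is satisfiable.
\end{proof}

\section{Other Encodings}\label{sec:other}

\subsection{BMC for LTL with Fixpoint Evaluation}

For LTL we omit superscripts. The encoding of \cite[Sect.~3.1]{BHJLS06} is a circuit that keeps only the first group of formula constraints. At index $k$ it replaces $\Tr{\psi_1}_{k+1}$ by $\bigvee_{j=1}^k(l_j\wedge\Tr{\psi_1}_j)$ for $\X$, and $\Tr\varphi_{k+1}$ by $\bigvee_{j=1}^k(l_j\wedge\Aux\varphi_j)$ for $\U$ and $\R$. Here $\Aux\varphi_k=\Tr{\psi_2}_k$, and for $i<k$ the gate $\Aux\varphi_i$ is computed from $\Aux\varphi_{i+1}$ just as $\Tr\varphi_i$ is from $\Tr\varphi_{i+1}$. The formula part has size $O(k|\psi|)$.

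\begin{corollary}
For LTL formulas, Theorem~\ref{thm:main} holds for the fixpoint encoding.
\end{corollary}
\begin{proof}
We show $\Tr\varphi_i=\val_\varphi(i,0)$ by induction, so that this encoding and the previous one give $\psi$ the same value. By Lemma~\ref{lem:stable} all layers have the same values. Only $\U$ and $\R$ with a loop need an argument. There the circuit returns $\psi_2$ at the first decisive index in $i,\ldots,k,\ell,\ldots,k$. If there is none it returns $\Tr{\psi_2}_k$, which is $e_\varphi$ because $k$ is neutral. The ray of $(i,0)$ only appends further copies of $\ell,\ldots,k$, so it gives the same result.
\end{proof}

\subsection{BMC with B\"uchi Acceptance}

The encoding of \cite[Sect.~3.3]{BHJLS06} replaces (C) by an acceptance condition: if there is a loop, then for each until or release $\varphi$ some $\ell\le i\le k$ has $x_{\psi_2}(i,m)\ne e_\varphi$ or $x_\varphi(i,m)=e_\varphi$.

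\begin{corollary}
Theorem~\ref{thm:main} holds for the B\"uchi encoding.
\end{corollary}
\begin{proof}
Given (A) and (B), the two conditions are equivalent. Both hold if $x_{\psi_2}(i,m)\ne e_\varphi$ somewhere on the loop. Otherwise the rule passes the value $e_\varphi$ of $\varphi$ backwards around the loop, so $x_\varphi(i,m)=e_\varphi$ for some $\ell\le i\le k$ iff $x_\varphi(k,m)=e_\varphi$.
\end{proof}

\subsection{Partial Unrolling}

Fix $d_{\max}\ge0$ and use $m=\min(\delta(\varphi),d_{\max})$ in place of $\delta(\varphi)$ throughout the encoding. For each past operator and $1\le i\le k$, add a second copy of the constraint for $\Tr\varphi^m_i$ in which $P^m_i(\chi,c)$ is replaced by $(l_i\wedge\Tr\chi^m_k)\vee(\neg l_i\wedge\Tr\chi^m_{i-1})$. These are the stabilisation constraints of \cite[Sect.~5.1]{BHJLS06}. For $d_{\max}=0$ the formula part has size $O(k|\psi|)$.

\begin{corollary}
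Theorem~\ref{thm:main}(2) holds for the partially unrolled encoding.
\end{corollary}
\begin{proof}
The new constraints are the rules in layer $m+1$. By (A) the rules then hold in every layer. The converse part of the proof of Lemma~\ref{lem:unique} therefore applies to every node $v$, without Lemma~\ref{lem:stable}, and shows that any solution is $\val$. So satisfiability yields a path with $\pi\models\psi$. In the other direction, the labelling by colours in the proof of Theorem~\ref{thm:main} is the same in every layer and obeys every rule, so it satisfies this encoding too.
\end{proof}

\subsection{Incremental SAT}

The incremental encoding of \cite[Sect.~6]{BHJLS06} adds proxy variables that name the values at index $k$ and at the loop start. Substituting them away returns the encoding of Sect.~\ref{sec:pltl}. Its optional stabilisation constraints are rules, which $\val$ obeys. So Theorem~\ref{thm:main} covers it as well.

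\section{Discussion and Conclusions}\label{sec:concl}

One description of the temporal operators explains each feature of these encodings. A second turn of the loop contains no new decisive position. For past operators this is why one extra layer per nesting level suffices, and for future operators it is why the fixpoint circuit needs only one extra pass. The rules leave a value undetermined only on an infinite neutral ray, and the eventuality constraint supplies that value.

Defining $\val$ on the whole grid also removes case distinctions. Paths without a loop and variables off the track need no correctness argument of their own, and the same argument serves every unrolling depth. The liveness-to-safety transformation, the tight B\"uchi automata and the termination check of \cite{BHJLS06} are separate results, and we have not reproved them.

\end{document}
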